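\documentclass[12pt]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,microtype,lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ch}{ch}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\title{The Hodge index theorem\\ and toric 2-Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

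\maketitle

\begin{abstract}
Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon and Viswanathan used blowdowns and flips to show that $\PP^2$ is the only toric 2-Fano manifold of minimal projective bundle dimension $m(X)=2$. We give a short proof that leaves the variety unchanged: we apply the Hodge index theorem to three ruled surfaces and add the resulting inequalities. The argument works for every value of $m(X)$ and does not use the Fano condition. It therefore also proves the conjecture of Sano, Sato and Suyama that every toric 2-Fano manifold is a projective space.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

% ---
\section{Introduction}
% ---

A smooth projective variety $X$ is \emph{Fano} when $-K_X$ is ample. This positivity forces a rational curve to pass through each point of $X$, by a theorem of Mori \cite{Mor79}. Looking for a condition that plays the same role for rational surfaces, de Jong and Starr \cite{dJS06,dJS07} turned to the second Chern character. A Fano manifold $X$ is called \emph{$2$-Fano} if
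\[
\ch_2(X)\cdot S>0\quad\text{for all surfaces } S\subset X.
\]

Few examples are known, and toric varieties are a natural place to look for more. The investigations in \cite{Nob11,Sat12,Sat16,SSS21} found none besides $\PP^n$. In particular, Sato excluded all other toric manifolds with an extremal contraction of fiber type \cite[Theorem 1.3]{Sat16}, and Sano, Sato and Suyama completed a computer-aided classification up to dimension $8$. They proposed the following statement.

\begin{conjecture}[{\cite[Conjecture 4.3]{SSS21}}]\label{conj}
Every toric $2$-Fano manifold is isomorphic to a projective space.
\end{conjecture}

Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon and Viswanathan approached the conjecture through \emph{centered primitive relations}
\begin{equation}\label{eq:centered}
x_0+\dots+x_m=0
\end{equation}
among the generators of the fan (the definitions are in Section~\ref{sec:background}). The least $m$ for which there is such a relation is the \emph{minimal $\PP$-dimension} $m(X)$. In \cite{ABC24} they confirmed the conjecture when $m(X)=1$ or $m(X)\ge\dim(X)-2$. The main theorem of their subsequent paper is the next case.

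\begin{theorem}[{\cite[Theorem 1.2]{ABC26}}]\label{thm:main}
No toric Fano manifold $X$ with $m(X)=2$ and $\dim(X)>2$ is $2$-Fano.
\end{theorem}

Their proof, the only earlier one we know of, transforms $X$ by blowdowns and flips into a manifold that is a $\PP^2$-bundle outside a subset of codimension at least two. It finds a surface there on which $\ch_2$ is nonpositive, and follows that surface back through each transformation. This requires a case analysis of primitive relations, which becomes substantially harder for $m(X)=3$ \cite[Section 7]{ABC26}.

In this paper we prove Theorem~\ref{thm:main} directly on $X$, with no case analysis. The proof is the same for all $m$, so we state the result in that generality.

\begin{theorem}\label{thm:general}
Let $X$ be a projective toric manifold with a centered primitive relation \eqref{eq:centered}, where $m<\dim(X)$. Then $\ch_2(X)\cdot S\le0$ for some surface $S\subset X$.
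\end{theorem}

Theorem~\ref{thm:main} follows by taking $m=2$. Since Batyrev showed that a centered primitive relation always exists, we also obtain the full classification.

\begin{corollary}\label{cor:conj}
Let $X$ be a projective toric manifold of dimension $n\ge1$ such that $\ch_2(X)\cdot S>0$ for all surfaces $S\subset X$. Then $X\cong\PP^n$. In particular, Conjecture~\ref{conj} holds.
\end{corollary}

To outline the proof, set $n=\dim(X)$. The relation \eqref{eq:centered} gives an open subset $\PP^m\times(\CC^*)^{n-m}$ of $X$. Fix a curve in the second factor. Its products with the coordinate points and coordinate lines of $\PP^m$ close up to curves $C_j$ and surfaces $S_{ij}$ in $X$. The argument has three steps.
\begin{itemize}
\item[] \textbf{Step 1.} The invariant divisor $V(x_i)$ cuts out exactly the curve $C_j$ on $S_{ij}$.
\item[] \textbf{Step 2.} By the Hodge index theorem, a divisor of degree zero on the ruling of $S_{ij}$ has nonpositive square on $S_{ij}$.
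\item[] \textbf{Step 3.} These two facts bound each $\ch_2(X)\cdot S_{ij}$ from above, and the bounds add up to a nonpositive number.
\end{itemize}

Several ingredients come from earlier work. The open subset is due to Chen, Fu and Hwang \cite{CFH14}. The idea of testing $\ch_2$ on a surface swept out by coordinate lines over a curve is taken from \cite{ABC24,ABC26}; see especially \cite[Corollary 5.3]{ABC26}, where one such surface is chosen inside a projective bundle. Step~2 is a classical fact about fibered surfaces, closely related to Zariski's lemma. Our contribution is to use all the surfaces at once and compare them along the curves that they share. This makes it unnecessary to know how the fibers $\PP^m$ degenerate.

Section~\ref{sec:background} collects the toric facts that we need, and Section~\ref{sec:strategy} defines the surfaces. The three steps occupy Sections~\ref{sec:step1}, \ref{sec:step2} and~\ref{sec:step3}. No result of \cite{ABC24} or \cite{ABC26} is used in the proofs.

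\paragraph{Notation and conventions.}
The ground field is $\CC$, and toric manifolds are smooth toric varieties. Curves and surfaces in a variety are closed, reduced and irreducible.

% ---
\section{Background on toric geometry}\label{sec:background}
% ---

Let $X$ be a projective toric manifold of dimension $n\geq 1$, with lattice $N\cong\ZZ^n$ and fan $\Sigma$. We write $G(\Sigma)$ for the set of primitive generators of the rays. Each $v\in G(\Sigma)$ determines an invariant prime divisor $V(v)$ and a one-parameter subgroup $\lambda_v$ of the torus. Each cone $\sigma\in\Sigma$ determines an affine open subset $U_\sigma$, and $U_\tau\subset U_\sigma$ when $\tau$ is a face of $\sigma$. The following description is standard; see \cite[Chapter 3]{CLS11}.

The charts $U_\sigma$ of the maximal cones cover $X$. If $\sigma=\langle v_1,\dots,v_n\rangle$ is a maximal cone, its generators form a basis of $N$, and the dual basis gives coordinates $y_1,\dots,y_n$ on $U_\sigma\cong\CC^n$. The only invariant prime divisors that meet $U_\sigma$ are $V(v_1),\dots,V(v_n)$. The divisor $V(v_a)$ has equation $y_a=0$, and $\lambda_{v_a}(t)$ multiplies $y_a$ by $t$ while fixing the other coordinates.

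The toric Euler sequence \cite[Theorem 8.1.6]{CLS11} presents $T_X$ as the quotient of $\bigoplus_{v}\cO_X(V(v))$ by a trivial bundle. Hence
\begin{equation}\label{eq:ch2}
2\ch_2(X)=\sum_{v\in G(\Sigma)}V(v)^2 .
\end{equation}

\subsection{Primitive collections and relations}

\begin{definition}
A subset $P\subset G(\Sigma)$ is a \emph{primitive collection} if it spans no cone of $\Sigma$, while each of its proper subsets does. A primitive collection $P=\{x_0,\dots,x_m\}$ is \emph{centered} if $x_0+\dots+x_m=0$. This equality is then called a \emph{centered primitive relation}.
\end{definition}

The next result is needed only for Corollary~\ref{cor:conj}.

\begin{proposition}[{\cite[Proposition 3.2]{Bat91}}]\label{prop:batyrev}
Every projective toric manifold of positive dimension has a centered primitive collection.
\end{proposition}

\subsection{The open subset of a centered collection}

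We include the proof of the following lemma in order to fix coordinates.

\begin{lemma}[{cf.\ \cite[Corollary 2.6]{CFH14}}]\label{lem:open}
Let $P=\{x_0,\dots,x_m\}$ be a centered primitive collection of $X$. Then $1\le m\le n$, and $X$ has an open subset
\[
U\cong\PP^m\times(\CC^*)^{n-m}
\]
with the following properties, where $z_0,\dots,z_m$ are homogeneous coordinates on $\PP^m$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $V(x_k)\cap U=\{z_k=0\}$ for every $k$, and $V(v)\cap U=\varnothing$ for $v\notin P$.
\item The subset $\{z_j\ne0\}$ of $U$ is the affine chart of the cone $\langle P\setminus\{x_j\}\rangle$.
\item $\lambda_{x_i}(t)$ multiplies $z_i$ by $t$, and fixes the other $z_k$ and the factor $(\CC^*)^{n-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $m\ge1$ because $x_0\neq0$. The vectors $x_1,\dots,x_m$ span a cone of $\Sigma$, so they extend to a basis of $N$. The cones spanned by the proper subsets of $P$ form a subfan of $\Sigma$. As $x_0=-(x_1+\dots+x_m)$, the chosen basis identifies this subfan with the product of the standard fan of $\PP^m$ and the trivial fan of rank $n-m$. Let $U$ be the corresponding open subset. Properties (1)--(3) are then the usual description of the toric structure of $\PP^m$.
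\end{proof}

% ---
\section{The general strategy}\label{sec:strategy}
% ---

The notation introduced here is used in all three steps.

\begin{construction}\label{constr}
Let $X$ be a projective toric manifold of dimension $n$, and let $P=\{x_0,\dots,x_m\}$ be a centered primitive collection with $m<n$. The indices $i,j,k$ range over $\{0,\dots,m\}$, and we abbreviate $D_k:=V(x_k)$. Identify $U$ with $\PP^m\times(\CC^*)^{n-m}$ as in Lemma~\ref{lem:open}. Since $m<n$, the torus $(\CC^*)^{n-m}$ contains a one-dimensional subtorus $\Gamma$, which we fix.

Let $p_j\in\PP^m$ be the point where all coordinates except $z_j$ vanish. For $i\ne j$, let $L_{ij}\subset\PP^m$ be the line through $p_i$ and $p_j$. Taking closures in $X$, set
\[
C_j:=\overline{\{p_j\}\times\Gamma},
\qquad
S_{ij}=S_{ji}:=\overline{L_{ij}\times\Gamma}.
\]
Thus $C_j$ is a curve contained in $D_k$ for all $k\ne j$, and $S_{ij}$ is a surface contained in $D_k$ for all $k\ne i,j$. The open part $S_{ij}\cap U=L_{ij}\times\Gamma$ is smooth.
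\end{construction}

We will prove the following more precise form of Theorem~\ref{thm:general}.

\begin{proposition}\label{prop:sum}
The surfaces of Construction~\ref{constr} satisfy
\[
\sum_{i<j}\ch_2(X)\cdot S_{ij}\le0 .
\]
\end{proposition}

The next example, which is not needed for the proof, shows why the sum is a natural quantity.

\begin{example}
Let $X$ be the bundle of one-dimensional quotients of $\cO(a_0)\oplus\dots\oplus\cO(a_m)$ over $\PP^1$. Then $S_{ij}$ is the $\PP^1$-subbundle given by the summands $i$ and $j$. As computed in the proof of \cite[Theorem 5.1]{ABC26},
\[
\ch_2(X)\cdot S_{ij}=\frac{m+1}{2}(a_i+a_j)-(a_0+\dots+a_m).
\]
These numbers can have either sign, but their sum over $i<j$ is always zero. In particular, the bound in Proposition~\ref{prop:sum} is attained.
\end{example}

% ---
\section{Step 1: Intersections with invariant divisors}\label{sec:step1}
% ---

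Inside $U$, the divisor $D_i$ meets $S_{ij}$ along $\{p_j\}\times\Gamma$. We check that no further component appears outside $U$.

\begin{lemma}\label{lem:cut}
For $i\ne j$, we have $D_i\cdot S_{ij}=C_j$ as cycles on $X$. Moreover, $D_j\cdot C_j=0$.
\end{lemma}

\begin{proof}
Let $q\in D_i\cap S_{ij}$, and choose a maximal cone $\sigma$ with $q\in U_\sigma$. The point $q$ lies on $D_k$ for every $k\ne j$, so all elements of $P\setminus\{x_j\}$ are generators of $\sigma$. In particular $x_i$ is a generator. Therefore
\[
r\colon U_\sigma\to U_\sigma,\qquad r(y)=\lim_{t\to0}\lambda_{x_i}(t)\cdot y,
\]
is the coordinate projection of $U_\sigma\cong\CC^n$ onto the hyperplane $D_i\cap U_\sigma$. It is continuous and fixes $q$.

The dense subset $S^\circ:=(L_{ij}\setminus\{p_i\})\times\Gamma$ of $S_{ij}$ lies in $\{z_j\ne0\}$, hence in $U_\sigma$ by Lemma~\ref{lem:open}(2). By Lemma~\ref{lem:open}(3), we have $r(S^\circ)=\{p_j\}\times\Gamma$. Since $q$ is in the closure of $S^\circ$, the point $q=r(q)$ is in the closure of $r(S^\circ)$, which is $C_j$.

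This proves $D_i\cap S_{ij}\subset C_j$, and the opposite inclusion is clear. The multiplicity along $C_j$ can be computed in $U$. It equals $1$ because the hyperplane $\{z_i=0\}$ is transverse to $L_{ij}$.

Finally, a point of $D_j\cap C_j$ would lie on all of $D_0,\dots,D_m$. There is no such point, as $P$ spans no cone. Hence $D_j\cdot C_j=0$.
\end{proof}

% ---
\section{Step 2: Divisors of degree zero on the ruling}\label{sec:step2}
% ---

The Hodge index theorem \cite[Theorem V.1.9 and Remark V.1.9.1]{Har77} states that the intersection form on the real numerical divisor classes of a smooth projective surface has signature $(1,\rho-1)$, where $\rho$ is the Picard number. Thus the form is negative definite on the orthogonal complement of any class of positive square.

\begin{lemma}\label{lem:hodge}
Let $i\ne j$. For all $v\in G(\Sigma)\setminus P$ and all $k$, we have
\[
V(v)^2\cdot S_{ij}\le0
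\qquad\text{and}\qquad
(D_k-D_i)^2\cdot S_{ij}\le0 .
\]
\end{lemma}

\begin{proof}
Let $E$ be either $V(v)$ or $D_k-D_i$. By Lemma~\ref{lem:open}(1), the line bundle $\cO_X(E)$ is trivial on $U$.

Choose a projective resolution $\tilde S\to S_{ij}$ that is an isomorphism over the smooth open subset $L_{ij}\times\Gamma$, and let $\tilde E$ be the class of the pullback of $\cO_X(E)$ to $\tilde S$. The complete curves $L_{ij}\times\{\gamma\}\subset\tilde S$, for $\gamma\in\Gamma$, are pairwise disjoint and algebraically equivalent. Their common numerical class $F$ therefore has $F^2=0$. It is nonzero because $\tilde S$ is projective. Also $\tilde E\cdot F=0$, because these curves map into $U$.

So the intersection form is not negative definite on the orthogonal complement of $\tilde E$. By the projection formula and the Hodge index theorem, $E^2\cdot S_{ij}=\tilde E^2\le0$.
\end{proof}

% ---
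\section{Step 3: Chern character computations}\label{sec:step3}
% ---

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Set $d_{kj}:=D_k\cdot C_j$ and $d:=\sum_{k,j}d_{kj}$. By Lemma~\ref{lem:cut}, we have $d_{jj}=0$, and for $i\ne j$ and every $k$,
\[
D_k\cdot D_i\cdot S_{ij}=d_{kj},
\qquad
D_k\cdot D_j\cdot S_{ij}=d_{ki}.
\]
Expanding the inequality $(D_k-D_i)^2\cdot S_{ij}\le0$ of Lemma~\ref{lem:hodge} gives
\begin{equation}\label{eq:key}
D_k^2\cdot S_{ij}\ \le\ 2d_{kj}-d_{ij}.
\end{equation}
For $k=j$, this reads $d_{ji}\le-d_{ij}$. Hence
\[
d=\sum_{i<j}(d_{ij}+d_{ji})\le0 .
\]

In formula \eqref{eq:ch2}, the terms with $v\notin P$ are nonpositive on $S_{ij}$ by Lemma~\ref{lem:hodge}. Bounding the other $m+1$ terms by \eqref{eq:key}, we get
\[
2\ch_2(X)\cdot S_{ij}\ \le\ 2\sum_{k=0}^m d_{kj}-(m+1)\,d_{ij}.
\]
Now add these inequalities over all ordered pairs $(i,j)$ with $i\ne j$. Each surface occurs twice, and each value of $j$ occurs $m$ times. Since $m\ge1$ and $d\le0$, we conclude that
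\[
4\sum_{i<j}\ch_2(X)\cdot S_{ij}\ \le\ 2m\,d-(m+1)\,d\ =\ (m-1)\,d\ \le\ 0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
The sum in Proposition~\ref{prop:sum} is nonempty, so $\ch_2(X)\cdot S_{ij}\le0$ for some $i<j$. This proves Theorem~\ref{thm:general}. A toric Fano manifold with $m(X)=2$ is projective and has a centered primitive relation $x_0+x_1+x_2=0$. If $\dim(X)>2$, then Theorem~\ref{thm:general} applies, and $X$ is not $2$-Fano.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By Proposition~\ref{prop:batyrev}, $X$ has a centered primitive collection $\{x_0,\dots,x_m\}$. Theorem~\ref{thm:general} rules out $m<n$, so $m=n$. The open subset $U$ of Lemma~\ref{lem:open} is then isomorphic to $\PP^n$. Being complete, it is also closed in $X$, and so $X=U\cong\PP^n$.
\end{proof}

\end{document}
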